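\documentclass[letterpaper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Unique ergodicity without damping]{Unique ergodicity for stochastic
Navier-Stokes equations in $\R^d$ without damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes equations in $\R^d$ ($d=2,3$), with no damping
term, driven by a weak additive Gaussian noise, white in time. When $d=3$ and
the noise is axisymmetric without swirl, every Leray solution, with arbitrary
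finite energy initial velocity, almost surely becomes regular and approaches a
stationary solution, which is unique in law. When $d=2$ and the noise has the
symmetries of a regular polygon, there is exactly one invariant measure on the
whole space of finite energy vector fields. When $d=3$ and the noise has no
symmetry, any two Leray solutions agree in the long run up to an exponentially
small error.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the long time behaviour of a viscous incompressible fluid
which fills the whole space and is stirred by a random force. The velocity
$v=v(t,x)$ and the pressure $p=p(t,x)$ satisfy
\begin{equation}\label{NS}
\begin{cases}
dv+[-\nu\Delta v+(v\cdot\nabla)v+\nabla p]\,dt=G\,dw\\
\nabla\cdot v=0
\end{cases}
\end{equation}
for $t\ge0$ and $x\in\R^d$, $d=2,3$. The initial velocity is only required to
be square integrable and divergence free.

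Brze\'zniak and Ferrario \cite{BF1} constructed solutions of \eqref{NS} for a
rough multiplicative noise, as a step towards the study of invariant measures
and stationary solutions. In \cite{BF2} they obtained such objects after adding
a damping term $\gamma v$ to the equations. The other results on unbounded
domains also rely on a spectral gap, given either by damping or by the
Poincar\'e inequality. Under this assumption, for $d=2$, existence of an
invariant measure is proved in \cite{BL,BMO}, and uniqueness and mixing in
\cite{N,NZ,Z}. For $d=3$, in bounded or periodic domains, stationary solutions
exist \cite{FG}, and with non degenerate noise each Markov selection is
uniquely ergodic \cite{DD,FR}. For the stochastic equations \eqref{NS}
themselves, in $\R^2$ or $\R^3$, we know of no result on uniqueness of the
equilibrium or convergence to it.

Our purpose is to prove such results. Let $\eps$ denote the size of the noise,
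which is supposed to be small.
\begin{itemize}
\item If $d=3$ and the noise is axisymmetric without swirl, there is exactly
one stationary Leray solution, in law. Every Leray solution is regular after a
finite random time and approaches it in $L^2$, almost surely. The initial
velocity need not be small or symmetric, and no selection among weak solutions
is made (Theorem \ref{th:3d}).
\item If $d=2$ and the noise has dihedral symmetry, there is exactly one
invariant measure on the space of all finite energy fields
(Theorem \ref{th:2d}).
\item If $d=3$ and no symmetry is assumed, any two Leray solutions driven by
the same noise are within distance $e^{-c/\eps^2}$ in $\dot H^1$, in the sense
of long time averages (Theorem \ref{th:gen}).
\end{itemize}

On the two dimensional torus, weak noise synchronises the solutions because the
spectral gap exceeds the mean enstrophy, see Mattingly \cite{M}. In $\R^d$ the
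gap is zero, and that argument fails for every $\eps>0$. Nor can one argue as
for a small steady force \cite{BS,Y}: a Gaussian force produces arbitrarily
large excursions with positive frequency. Each excursion may amplify the
difference of two solutions by the exponential of its energy, whereas between
excursions the decay is only algebraic. Moreover, an excursion leaves energy at
large scales, where it lives for a long time.

Our tool is the following. Let $E_k$ be the energy carried by the length scales
larger than $1/k$. We show that $\sum_kk^{-2}(e^{\lambda E_k}-1)$, with $k$
dyadic, is a Lyapunov function for solutions of any size. The reason is that
the flux of energy towards large scales is large only if $E_l-E_k$ is large for
some $l>k$, and then the dissipation at level $l$ carries a much larger weight.
The same weights, applied scale by scale to the difference of two solutions,
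give a supermartingale. The idea of weighting a distance with the exponential
of the energy is taken from Hairer and Mattingly \cite{HM}, and the splitting
into scales is in the spirit of Schonbek \cite{S}.

Symmetry has a different role in the two dimensions. For $d=3$ it only serves
to keep one reference solution regular during the excursions, by the classical
estimate of Ladyzhenskaya and Ukhovskii-Yudovich, see \cite{UY,LMNP}. For $d=2$
it provides a Hardy inequality and a faster decay of the pressure, as in the
deterministic works \cite{B,Y}; for the difficulties of the steady problem
without symmetry see \cite{G}.

We point out the limits of these results. The noise is additive, of trace class
and weak, so the rough coefficients of \cite{BF1} are not covered. For $d=2$ we
prove convergence with probability one for symmetric initial velocities, and
only with positive probability for the other ones.

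Section \ref{sec:mf} contains the setting. In Section \ref{sec:ex} we build the
Lyapunov functions and an invariant measure. Convergence and uniqueness are
proved in Section \ref{sec:un}, and Section \ref{sec:gen} treats noise without
symmetry. Two deterministic lemmas are postponed to the Appendix.

\section{Mathematical framework}\label{sec:mf}
Let $H$ be the space of divergence free fields in $[L^2(\R^d)]^d$, and $H^r$
the divergence free Sobolev space of order $r$. We write $\|\cdot\|$ for the
$L^2$ norm and $\|v\|_r=\|(-\Delta)^{r/2}v\|$ for the homogeneous Sobolev
norms. If $\Pi$ is the projector onto $H$, we set
\[
A=-\Delta,\qquad B(a,b)=\Pi[(a\cdot\nabla)b],\qquad
\tilde B(a,b)=B(a,b)+B(b,a).
\]
We shall use the product laws, see \cite{BCD},
\begin{align}
\|fg\|&\le C\|f\|_{\frac d2-r}\|g\|_r, &&0<r<\tfrac d2,\label{prod1}\\
\|fg\|_r&\le C\|f\|_r(\|g\|_{L^\infty}+\|\nabla g\|), &&0<r<1,\ d=2.
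\label{prod2}
\end{align}
Unless otherwise stated, the indices $j,k,l,\kappa$ run over
$\mathbb K=\{1,\frac12,\frac14,\dots\}$. For $k<1$, $P_k$ is the Fourier
projector on $\{|\xi|\le k\}$, whereas $P_1$ is the identity. The letters $c,C$
denote positive constants which do not depend on the noise or on the solution.

The noise is $Gw(t)=\sum_n\sigma_n\beta_n(t)$, where $\sigma_n\in H$ and the
$\beta_n$ are independent Brownian motions. Let $\Gamma$ be the following group
of orthogonal maps. For $d=2$ it is the full symmetry group of a regular
$m$-gon centred at the origin, with $m\ge3$. For $d=3$ it consists of all the
orthogonal maps fixing each point of the $x_3$-axis. We call $v$
\emph{symmetric} if $v(Rx)=Rv(x)$ for all $R\in\Gamma$. For $d=3$ this means
axisymmetric without swirl. Our assumptions are:
\begin{enumerate}
\item[{\bf (G1)}] the number $\eps>0$ defined by
\[
\eps^2=\begin{cases}
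\sum_n\int(1+|x|)^{5/2}|\sigma_n(x)|^2dx,& d=2,\\[2pt]
\sum_n\big(\|\sigma_n\|_{H^3}^2+\|\sigma_n\|_{-1}^2\big),& d=3,
\end{cases}
\]
satisfies $\eps\le\eps_0$, where $\eps_0>0$ is an absolute constant determined
by the proofs below;
\item[{\bf (G2)}] each $\sigma_n$ is symmetric.
\end{enumerate}
We denote by $\mathcal S$ the Hilbert space of symmetric fields in $H$ when
$d=2$, and in $H^2$ when $d=3$.

\begin{remark}
i) No non degeneracy is required. One may take a single field $\sigma_1$, equal
to a small multiple of $\nabla^\perp(e^{-|x|^2}\,\mathrm{Im}(x_1+ix_2)^m)$ for
$d=2$, or of $\mathrm{curl}\,(e^{-|x|^2}(-x_2,x_1,0))$ for $d=3$.\\
ii) Some condition at low frequencies is needed already for the linear
equation, whose stationary mean energy is $\frac12\sum_n\|\sigma_n\|_{-1}^2$
when $\nu=1$.\\
iii) The substitution $v(t)=\nu\tilde v(\nu t)$ replaces $(\nu,G)$ by
$(1,\nu^{-3/2}G)$. Thus our results apply to any $G$ with $\eps<\infty$ as soon
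as $\nu^3\ge\eps^2/\eps_0^2$. From now on $\nu=1$.
\end{remark}

The abstract form of \eqref{NS} is
\begin{equation}\label{sns}
dv+[Av+B(v,v)]\,dt=G\,dw .
\end{equation}

\begin{definition}[Leray solution]
A Leray solution consists of a stochastic basis with a complete and right
continuous filtration $\{\F_t\}$, of $\{\F_t\}$-Brownian motions $\beta_n$ as
above, and of an adapted process $v$ such that almost surely
\begin{itemize}
\item $v$ is weakly continuous in $H$, belongs to
$L^2_{\rm loc}([0,\infty);H^1)$ and satisfies \eqref{sns} in $H^{-1}$;
\item the function
\[
\mathcal E(t)=\|v(t)\|^2+2\int_0^t\|\nabla v\|^2dr-t\sum_n\|\sigma_n\|^2
-2\sum_n\int_0^t\lb v,\sigma_n\rb d\beta_n
\]
satisfies, for $t_0=0$ and for almost every $t_0>0$,
\begin{equation}\label{EI}
\mathcal E(t)\le\mathcal E(t_0)\qquad\text{for all }t\ge t_0 .
\end{equation}
\end{itemize}
\end{definition}
The initial value is any $\F_0$-measurable element of $H$. By the Fubini
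theorem, almost every deterministic time $t_0$ is \emph{admissible}, in the
sense that $v(t_0)\in H^1$ and \eqref{EI} hold almost surely. Then
$v(t_0+\cdot)$ is again a Leray solution.

Since the noise is additive, the deterministic theory (see \cite{T,BCD})
applies path by path after subtracting $Gw$ or
$z(t)=\int_0^te^{-(t-r)A}G\,dw(r)$. We shall use the following standard
consequences.
\begin{enumerate}
\item[(F1)] For $d=2$ each initial value gives a unique solution. It is
continuous in $H$, it satisfies \eqref{EI} with equality, and $v(T)$ depends
continuously on $v(0)$ and on $z\in C([0,T];H)\cap L^2(0,T;H^1)$.
\item[(F2)] For $d=3$ and $v(0)\in H^1$ there is a unique maximal
\emph{regular} solution in $C([0,\tau^*);H^1)\cap L^2_{\rm loc}([0,\tau^*);H^2)$.
Its $H^1$ norm blows up if $\tau^*<\infty$. On $(0,\tau^*)$ it is continuous in
$H^3$ and locally square integrable in $H^4$. If $v(0)\in H^2$, it is continuous
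in $H^2$ up to $t=0$, and its $H^2$ norm on $[0,T]$ is bounded in terms of $T$,
$\|v(0)\|_{H^2}$, $z$ and $\sup_{[0,T]}\|v\|_{H^1}$.
\item[(F3)] For $d=3$, a path of a Leray solution which satisfies \eqref{EI}
and $v(t_0)\in H^1$ coincides with the regular solution issued from $v(t_0)$,
as long as the latter exists. Indeed, the It\^o product rule turns \eqref{EI}
into the usual energy inequality for $v-Gw$, so that the Prodi-Serrin argument
applies.
\end{enumerate}
By uniqueness, under {\bf (G2)} the solutions in (F1) and (F2) stay symmetric
if they are so initially.

\section{Existence of an invariant measure}\label{sec:ex}
We first isolate a system of inequalities which yields exponential estimates.
Then we check it for $d=3$ and for $d=2$.

\subsection{Energy ladders}
Put $\varphi(r)=r+\sqrt r$, $\rho_2=\frac94$ and $\rho_3=2$. An inequality
$dX\le dX'$ means that $X'-X$ is non decreasing.

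\begin{definition}\label{def:ladder}
A ladder is a family $(E_k,D_k)_{k\in\mathbb K}$ of non negative progressively
measurable processes with the following properties. The $E_k$ are c\`adl\`ag
and non decreasing in $k$, with $E_k(0)\to0$ as $k\to0$. The $D_k$ are locally
integrable in time. Moreover
\begin{gather}
E_k-E_{k/2}\le C_0k^{-2}D_k\quad\text{for a.e. }t,\label{L1}\\
dE_k\le\Big[-c_0D_k+C_0\sum_{l>k}\Big(\frac kl\Big)^{\frac52}
\varphi(E_l-E_k)D_l+\eps_k\Big]dt+dM_k,\label{L2}
\end{gather}
where the $M_k$ are continuous local martingales with
$d\lb M_k\rb\le C_0\eps^2D_k\,dt$, and the numbers $\eps_k\ge0$ satisfy
$\sum_kk^{-\rho_d}\eps_k\le C_0\eps^2$.
\end{definition}
In all our examples $c_0$ and $C_0$ are absolute constants. Given
$\rho\in[2,\rho_d]$ and $\lambda\ge1$, we set
\[
Z_k=e^{\lambda E_k},\qquad
\Phi_\kappa=\sum_{k\ge\kappa}k^{-\rho}(Z_k-1),\qquad
\mathcal D_\kappa=\sum_{k\ge\kappa}k^{-\rho}Z_kD_k .
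\]
Since $Z_k-Z_{k/2}\le\lambda Z_k(E_k-E_{k/2})$, summing \eqref{L1} gives
\begin{equation}\label{tele}
Z_1\le Z_\kappa+C_0\lambda\mathcal D_\kappa .
\end{equation}
This inequality will take the place of the spectral gap.

\begin{lemma}\label{lem:exp}
There exist $\lambda_0\ge1$ and $c_1\in(0,1/C_0]$ such that, if
$\lambda_0\le\lambda\le c_1\eps^{-2}$, then for every $\kappa$
\begin{equation}\label{dPhi}
d\Phi_\kappa\le\big[-\tfrac{c_0}2\lambda\mathcal D_\kappa
+C_0\lambda\eps^2Z_\kappa\big]dt+dN_\kappa ,
\end{equation}
where $N_\kappa$ is a continuous local martingale. Moreover, with $C$
independent of $\lambda$,
\begin{equation}\label{avg}
\limsup_{T\to\infty}\frac1T\,\E\Big[\int_0^T(Z_1-1+\lambda Z_1D_1)\,dt
\,\Big|\,\F_0\Big]\le C\lambda\eps^2 .
\end{equation}
If $E_1(0)=0$, then for every $T>0$
\begin{equation}\label{rest}
\E\int_0^T\Big(Z_1+\sum_kk^{-\rho}Z_kD_k\Big)dt\le CT .
\end{equation}
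\end{lemma}

\begin{proof}
We have $\varphi(r)\le2\lambda^{-1/2}e^{\lambda r}$, hence
$Z_k\varphi(E_l-E_k)\le2\lambda^{-1/2}Z_l$. By \eqref{L2} and the It\^o formula,
\[
dZ_k\le\lambda\Big[\big(-c_0+\tfrac12C_0\lambda\eps^2\big)Z_kD_k
+\frac{2C_0}{\sqrt\lambda}\sum_{l>k}\Big(\frac kl\Big)^{\frac52}Z_lD_l
+\eps_kZ_1\Big]dt+\lambda Z_k\,dM_k .
\]
We multiply by $k^{-\rho}$ and sum over $k\ge\kappa$. Because $\rho<\frac52$, we
have $\sum_{k<l}k^{-\rho}(k/l)^{5/2}\le Cl^{-\rho}$. Using also \eqref{tele}, the
drift is at most
\[
\lambda\big(-c_0+C\lambda^{-1/2}+C\lambda\eps^2\big)\mathcal D_\kappa
+C_0\lambda\eps^2Z_\kappa .
\]
This gives \eqref{dPhi} for $\lambda_0$ large and $c_1$ small.

Now $Z_\kappa\le1+\kappa^2\Phi_\kappa$ and $C_0\lambda\eps^2\le1$. We apply
\eqref{dPhi} to $e^{-\kappa^2t}\Phi_\kappa$, localise and use the Fatou lemma.
For $t\le\kappa^{-2}$ this yields
\begin{equation}\label{basic}
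\E\Big[\Phi_\kappa(t)+\lambda\int_0^t\mathcal D_\kappa\,dr\,\Big|\,\F_0\Big]
\le C\big(\Phi_\kappa(0)+\lambda\eps^2t\big).
\end{equation}
By \eqref{tele},
$Z_1-1+\lambda Z_1D_1\le\kappa^2\Phi_\kappa+C\lambda\mathcal D_\kappa$. If
$E_1(0)=0$, then $\Phi_\kappa(0)=0$, and letting $\kappa\to0$ we get
\eqref{rest}. To prove \eqref{avg}, take $\rho=2$ and choose $\kappa$ with
$\frac14<\kappa^2T\le1$. By \eqref{basic}, the average in \eqref{avg} is at most
$C\kappa^2\Phi_\kappa(0)+C\lambda\eps^2$. Finally,
\[
\kappa^2\Phi_\kappa(0)=\sum_{k\ge\kappa}(\kappa/k)^2(Z_k(0)-1)\to0
\qquad\text{as }\kappa\to0,
\]
because $Z_k(0)\to1$ as $k\to0$.
\end{proof}

\subsection{Ladders for $d=3$}
Here the scales are defined by the Fourier transform. The first lemma needs no
symmetry.

\begin{lemma}\label{lem:A}
Let $d=3$ and assume {\bf (G1)}. For any Leray solution $v$, the processes
$E_k=\|P_kv\|^2$ and $D_k=\|\nabla P_kv\|^2$ form a ladder, after modifying
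$E_1$ on a null set of positive times.
\end{lemma}

\begin{proof}
Inequality \eqref{L1} is clear. Let $\eps_k=\sum_n\|P_k\sigma_n\|^2$ and
$dM_k=2\sum_n\lb P_kv,\sigma_n\rb d\beta_n$. They satisfy the required bounds by
{\bf (G1)}, since $\lb P_kv,\sigma_n\rb^2\le D_k\|\sigma_n\|_{-1}^2$.

By \eqref{EI}, $\mathcal E$ agrees almost everywhere with the adapted, non
increasing and right continuous process
$\lim_{r\downarrow0}r^{-1}\int_t^{t+r}\mathcal E$. We take for $E_1$ the
corresponding version of $\|v\|^2$; it has the right value at $t=0$ by weak
lower semicontinuity. This gives \eqref{L2} for $k=1$.

Let $k<1$, $a=P_kv$ and $b=v-a$. The It\^o formula gives
\[
dE_k=\big[-2D_k+2\lb B(a,a),b\rb+2\lb B(b,a),b\rb+\eps_k\big]dt+dM_k .
\]
The Cauchy-Schwarz inequality in Fourier variables shows that
$\|a\|_{L^\infty}^2\le CkD_k$ and $\|\nabla a\|^2_{L^\infty}\le Ck^3D_k$. The
spectrum of $B(a,a)$ lies in $\{|\xi|\le2k\}$. Therefore
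\begin{align*}
|\lb B(a,a),b\rb|&\le C\sqrt{E_{2k}-E_k}\,D_{2k},\\
|\lb B(b,a),b\rb|&\le Ck^{\frac32}\sqrt{D_k}\,(E_1-E_k)
\le\tfrac12D_k+Ck^3(E_1-E_k)^2 .
\end{align*}
For $l>k$ we have $E_l-E_{l/2}\le2l^{-1}\sqrt{(E_l-E_k)D_l}$ and
$k^{3/2}l^{-1}\le(k/l)^{3/2}$. Summing over $l$ and using the Cauchy-Schwarz
inequality,
\[
k^3(E_1-E_k)^2\le C\sum_{l>k}(k/l)^{\frac52}(E_l-E_k)D_l .
\]
This proves \eqref{L2}.
\end{proof}

For symmetric solutions the top level can be strengthened. The point is to
control a subcritical norm by a quantity $E_1$ which still has an exponential
moment. We write $X=\|\nabla v\|^2$ and $Y=\|\Delta v\|^2$.

\begin{lemma}\label{lem:B}
Let $d=3$, assume {\bf (G1)}-{\bf (G2)} and let $v(0)\in\mathcal S$. Then the
regular solution is global. One can replace $E_1,D_1$ in Lemma \ref{lem:A} by
larger processes so as to obtain a ladder for which $E_1$ is continuous,
$E_1\le C\|v\|_{H^2}^2$ and
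\begin{equation}\label{top}
\min\big(\sqrt{XY},\,Y^{2/3}\big)\le CD_1,\qquad Y\le C(1+E_1)D_1 .
\end{equation}
\end{lemma}

\begin{proof}
In cylindrical coordinates $\mathrm{curl}\,v=\omega e_\theta$. Let
$\zeta=\omega/r$. Since $Y=\|\nabla\omega\|^2+\|\zeta\|^2$, the map
$v\mapsto\zeta$ is bounded from $\mathcal S$ to $L^2$. By (F2) we may apply the
It\^o formula to $\|\zeta\|^2$ on $(0,\tau^*)$. The drift of $\zeta$ is
$\Delta\zeta+\frac2r\partial_r\zeta-v\cdot\nabla\zeta$, and its scalar product
with $\zeta$ is at most $-\|\nabla\zeta\|^2$, see \cite{UY,LMNP}. Hence
\[
d\|\zeta\|^2\le[-2\|\nabla\zeta\|^2+C\eps^2]dt+dM',\qquad
d\lb M'\rb\le C\eps^2\|\zeta\|^2dt .
\]
An integration by parts in $(x_1,x_2)$ gives
$\|\zeta\|^2\le\|r\zeta\|\,\|\nabla\zeta\|=\sqrt X\|\nabla\zeta\|$. Thus
\[
\|\zeta\|^2+\|\zeta\|_{L^3}^2\le C(X+\|\nabla\zeta\|^2).
\]
The drift of $X$ is $-2Y+2\int v_r\zeta\omega\,dx+\sum_n\|\nabla\sigma_n\|^2$,
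and
\[
\Big|\int v_r\zeta\omega\,dx\Big|\le\|v\|_{L^6}\|\zeta\|_{L^3}\|\omega\|
\le CX\|\zeta\|_{L^3}.
\]
As the square root is concave,
\[
d\sqrt{1+X}\le\Big[-\frac Y{\sqrt{1+X}}+C(X+\|\nabla\zeta\|^2)+C\eps^2\Big]dt
+dM'',\qquad d\lb M''\rb\le C\eps^2X\,dt .
\]
For a small absolute constant $c_2>0$, set
\[
E_1=\|v\|^2+\|\zeta\|^2+c_2(\sqrt{1+X}-1),\qquad
D_1=X+\|\nabla\zeta\|^2+\frac Y{\sqrt{1+X}} .
\]
Adding the energy equality to the two inequalities above, we get
\begin{equation}\label{topE}
dE_1\le[-c_2D_1+C\eps^2]dt+dM_1,\qquad d\lb M_1\rb\le C\eps^2D_1\,dt .
\end{equation}
By continuity this holds down to $t=0$. The maximal inequality for non negative
supermartingales shows that $E_1$ cannot explode, so $\tau^*=\infty$.

We have $E_1-E_{1/2}\le5X+\|\zeta\|^2\le CD_1$. For $k<1$, inequality \eqref{L2}
remains true when $E_1$ and $D_1$ are increased. So we have a ladder. The second
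bound in \eqref{top} is immediate. For the first, use $\sqrt{XY}\le X+Y$ if
$X\le1$, and $Y^{2/3}\le Y/\sqrt X+X$ if $X\ge1$.
\end{proof}

\subsection{A ladder for $d=2$}
In the plane the scales are defined by the distance from the origin. Let
$\chi(r)=r^{5/2}/(1+r^{5/2})$. For $l\in2^{\mathbb Z}$ we put
$\chi_l(x)=\chi(l|x|)$ if $l<1$, $\chi_l=1$ if $l\ge1$, and
\[
E_l=\int\chi_l|v|^2dx,\qquad D_l=\int\chi_l|\nabla v|^2dx .
\]

\begin{lemma}\label{lem:C}
Let $d=2$, assume {\bf (G1)}-{\bf (G2)} and let $v(0)\in\mathcal S$. Then
$(E_k,D_k)_{k\in\mathbb K}$ is a ladder, and
\begin{equation}\label{low}
\|\nabla P_kv\|^2\le CD_k .
\end{equation}
\end{lemma}

\begin{proof}
Expand $v_1+iv_2$ in the functions $e^{in\theta}$. By invariance under the
rotation of angle $2\pi/m$, only the modes $n\equiv1\pmod m$ occur. The
coefficient of $e^{i\theta}$ is the circular mean of $v_r+iv_\theta$. It
vanishes, because $\nabla\cdot v=0$ and $\Gamma$ contains a reflection. All the
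remaining modes have $|n|\ge2$. Hence, for almost every $r$,
\begin{equation}\label{hardy}
\frac4{r^2}\int_{|x|=r}|v|^2\le\int_{|x|=r}|\nabla v|^2 .
\end{equation}
Since $\chi_k-\chi_{k/2}\le C\chi_k/(k|x|)^2$, this gives \eqref{L1}.

The pressure is $p=\sum_{i,j}R_iR_j(v_iv_j)$, where the $R_i$ are the Riesz
transforms; it is square integrable in space and locally in time. The It\^o
formula for $\|\sqrt{\chi_k}\,v\|^2$ gives
\[
dE_k=\Big[-2D_k+\int\Delta\chi_k|v|^2dx+\int(|v|^2+2p)\,v\cdot\nabla\chi_k\,dx
+\eps_k\Big]dt+dM_k .
\]
Here $\eps_k=\sum_n\int\chi_k|\sigma_n|^2dx\le k^{5/2}\eps^2$ and, by
\eqref{hardy},
$d\lb M_k\rb=4\sum_n\lb\chi_kv,\sigma_n\rb^2dt\le\eps^2D_k\,dt$. This proves
\eqref{L2} for $k=1$. For $k<1$ we have
\[
|x|\,|\nabla\chi_k|=\tfrac52\chi_k(1-\chi_k),\qquad
|x|^2\Delta\chi_k=\tfrac{25}4\chi_k(1-\chi_k)(1-2\chi_k)\le\tfrac{25}4\chi_k .
\]
By \eqref{hardy}, the first two terms of the drift add up to at most
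$-\frac7{16}D_k$.

To estimate the cubic term, let $\mathcal A_l=\{\frac12<l|x|\le1\}$ for
$l\in2^{\mathbb Z}$. We claim that
\begin{equation}\label{press}
\big\||v|^2\big\|_{L^2(\mathcal A_l)}+\|p\|_{L^2(\mathcal A_l)}\le Cl^{-1}D_l .
\end{equation}
By scaling, it is enough to bound the norms in $L^2(\mathcal A_1)$ by $CD$, where
$D=\int\chi(|x|)|\nabla v|^2dx$. We split the source $v\otimes v(y)$ of the
pressure into three parts.
\begin{itemize}
\item On $\{\frac14<|y|<2\}$ we have $\|v\|_{L^4}^2\le CD$, by \eqref{hardy} and
the Sobolev embedding. This bounds $|v|^2$ and the corresponding part of $p$.
\item Away from the origin, the kernel $K$ of $(R_iR_j)_{i,j}$ is a smooth trace
free matrix, homogeneous of degree $-2$. So the region $|y|\ge2$ contributes at
most $C\int_{|y|\ge2}|y|^{-2}|v|^2dy\le CD$.
\item The symmetric matrix $\int_{|y|\le1/4}v\otimes v\,dy$ commutes with the
rotation of angle $2\pi/m$, so it is a multiple of the identity. Hence in this
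region we may replace $K(x-y)$ by $K(x-y)-K(x)=O(|y|)$. The contribution is at
most $C\int_{|y|\le1/4}|y||v|^2dy\le C\int_{|y|\le1/4}|y|^3|\nabla v|^2dy\le CD$.
\end{itemize}
This proves \eqref{press}. Thus the annulus $\mathcal A_l$ contributes to the
cubic term at most
\[
C\min(k/l,\,l/k)^{\frac52}\,\|v\|_{L^2(\mathcal A_l)}\,D_l .
\]
If $l\ge k$, then $\chi_{2l}-\chi_k\ge c$ on $\mathcal A_l$, and the contribution
is at most $C(k/l)^{5/2}\sqrt{E_{2l}-E_k}\,D_{2l}$. The terms with $2l\ge1$ add
up to $Ck^{5/2}\sqrt{E_1-E_k}\,D_1$. If $l<k$, then
$\chi_{2k}-\chi_k\ge c(l/k)^{5/2}$ on $\mathcal A_l$, and the contribution is at
most $C(l/k)^{5/4}\sqrt{E_{2k}-E_k}\,D_{2k}$. Summing over $l$ we obtain
\eqref{L2}.

Inequality \eqref{low} is trivial for $k=1$. For $k<1$, by scaling we have to
bound $\int_{|\xi|\le1}|\xi|^2|\hat v|^2d\xi$ by $CD$. Let $\psi$ be a smooth
cut-off function, equal to $1$ on the unit ball and supported in $\{|x|<2\}$. By
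\eqref{hardy}, the integral is at most
\[
C\|\nabla((1-\psi)v)\|^2+C\|\psi v\|_{L^1}^2
\le CD+C\int_{|x|<2}|x|^{\frac12}|v|^2dx\le CD .\qedhere
\]
\end{proof}

The exponent $\rho_2>2$ gives some additional decay in space.

\begin{lemma}\label{lem:N}
In the setting of Lemma \ref{lem:C}, let $v(0)=0$, $q=\frac{25}{13}$ and
$\lambda_0\le\lambda\le\frac12c_1\eps^{-2}$. Then
$\mathcal N=Z_1(\|v\|_{L^q}^2+\|v\|_{H^1}^2)$ satisfies
$\E\int_0^T\mathcal N\,dt\le CT$ for all $T>0$.
\end{lemma}

\begin{proof}
Let $e_k=E_k-E_{k/2}$. By the H\"older inequality,
\[
\|v\|_{L^q}^2+\|v\|^2\le C\int(1+|x|)^{\frac1{10}}|v|^2dx
\le C\sum_kk^{-\frac1{10}}e_k .
\]
Moreover $Z_1e_k\le k^{1/8}Z_1^2+k^{-1/8}e_k^2$ and
$e_k^2\le Z_ke_k\le C_0k^{-2}Z_kD_k$. Therefore
$\mathcal N\le CZ_1^2+C\sum_kk^{-9/4}Z_kD_k$. We conclude by \eqref{rest}, used
with $\rho=\frac94$ for $\lambda$ and for $2\lambda$.
\end{proof}

\subsection{The invariant measure}
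Under {\bf (G1)}-{\bf (G2)}, equation \eqref{sns} defines a Markov process in
$\mathcal S$. From now on $u$ denotes the solution with $u(0)=0$. It is defined
on any stochastic basis carrying the noise.

We use the theorem of Maslowski and Seidler \cite{MS}, in the form recalled in
\cite{BF2}. A Markov semigroup on a separable Hilbert space has an invariant
probability measure if it preserves the bounded sequentially weakly continuous
functions, and if one trajectory $u$ satisfies
\begin{equation}\label{bdd}
\lim_{R\to\infty}\ \sup_{T\ge1}\frac1T\int_0^T\PP(\|u(t)\|_{\mathcal S}>R)\,dt=0 .
\end{equation}

\begin{proposition}\label{prop:ex}
Assume {\bf (G1)}-{\bf (G2)}. There is an invariant probability measure $\mu$
on $\mathcal S$.
\end{proposition}

\begin{proof}
Condition \eqref{bdd} follows from \eqref{rest}, together with \eqref{top} when
$d=3$.

Let $x_n\rightharpoonup x$ in $\mathcal S$, and let $v_n,v$ be the corresponding
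solutions. The variables
$R_n=\sup_{[0,t]}\|v_n\|_{\mathcal S}+\|v_n\|_{L^2(0,t;H^1)}$ are bounded in
probability. This follows from the energy equality and, when $d=3$, from
\eqref{topE} and (F2). Fix a path of the noise and a subsequence along which
$R_n\le R$. By the usual local compactness argument \cite{T}, a further
subsequence converges, in $L^2_{\rm loc}([0,t]\times\R^d)$ and weakly in
$\mathcal S$ at each time, to a solution issued from $x$. By uniqueness the
limit is $v$. Hence $[\phi(v_n(t))-\phi(v(t))]1_{\{R_n\le R\}}\to0$ almost surely
for each bounded sequentially weakly continuous $\phi$. Since $R$ is arbitrary,
$\E\phi(v_n(t))\to\E\phi(v(t))$.
\end{proof}

\section{Convergence and uniqueness}\label{sec:un}
Throughout this section we assume {\bf (G1)}-{\bf (G2)}. We write $H^0=H$.

\subsection{Stability of the solution issued from rest}
The next result is the main step. It says that, with high probability, a small
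initial perturbation stays small through all the future excursions of $u$.

\begin{proposition}\label{prop:stab}
Let $v$ be the solution issued from $x\in H^{d-2}$ (the maximal regular one, if
$d=3$). With probability at least $1-C\|x\|_{H^{d-2}}^2$, the solution $v$ is
global and $\|v(t)-u(t)\|\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
We may suppose that $x$ is small. Let $(E_k,D_k)$ be the ladder of $u$ given by
Lemma \ref{lem:B} or Lemma \ref{lem:C}. In both cases
$\|\nabla P_ku\|^2\le CD_k$. We take $\rho=2$. The parameter $\lambda$ will be
fixed in Step 3.

\emph{Step 1. The equation for the difference.}
If $d=3$, we put $s=1$, $h=0$ and $\alpha=\mathcal N=0$. If $d=2$, we put
$s=\frac{49}{50}$ and we let $h$ be the solution of the unforced equations with
$h(0)=x$; we take $\alpha$ from Lemma \ref{lem:h}, and $\mathcal N$ from Lemma
\ref{lem:N} applied to $u$. Since $\alpha$ is deterministic and non increasing,
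it is a superposition of indicator functions of intervals $(0,T)$. Hence
\begin{equation}\label{aN}
\int_0^\infty\alpha\,dt+\E\int_0^\infty\alpha\,\mathcal N\,dt\le C\|x\|^2 .
\end{equation}
The process $y=v-u-h$ solves
\begin{equation}\label{eqy}
\partial_ty+Ay+\tilde B(u+h+\tfrac12y,\,y)+\tilde B(u,h)=0,
\end{equation}
with $y(0)=x$ if $d=3$ and $y(0)=0$ if $d=2$.

As long as $v$ exists, $y$ is continuous in $H^s$ and locally square integrable
in $H^{s+1}$. For $d=3$ this is (F2). For $d=2$, we read \eqref{eqy} as a linear
equation with coefficient $a=u+h+\frac12y\in L^\infty_tL^2\cap L^2_tH^1$. By
\eqref{prod2} and \eqref{aN}, $u\otimes h\in L^2_tH^s$. By \eqref{prod2} and
interpolation, $\|a\otimes y\|_s\le C\|a\|_s\|y\|_s^s\|y\|_{s+1}^{1-s}$, and
$\|a\|_s^{2/s}$ is locally integrable. So the linear equation has a solution with
the stated regularity. It coincides with $y$ by uniqueness in the energy class.

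Let $\vartheta$ be the continuous function equal to $1$ on $[0,1]$, affine on
$[1,2]$ and zero on $[2,\infty)$. We define
\begin{equation}\label{symbol}
m_k(\xi)=|\xi|^{2s}\vartheta(|\xi|/k)\quad(k<1),\qquad m_1(\xi)=|\xi|^{2s},
\end{equation}
and
\[
F_k=\int m_k|\hat y|^2d\xi,\qquad Q_k=\int|\xi|^2m_k|\hat y|^2d\xi,\qquad
T_k(a)=\lb\tilde B(a,y),m_k(D)y\rb ,
\]
with the convention $Q_2=Q_1$. Then
\[
\tfrac12F_k'+Q_k=-T_k(u)-T_k(h)-\tfrac12T_k(y)-\lb\tilde B(u,h),m_k(D)y\rb .
\]
We work up to the stopping time $\tau=\inf\{t:\|y(t)\|_{H^s}\ge\delta\}$, where
$\delta$ is a small absolute constant. Since $u$ is global, $v$ cannot blow up
before or at $\tau$.

\emph{Step 2. Estimate at each scale.}
We claim that for $t<\tau$
\begin{equation}\label{dF}
F_k'+2Q_k\le\tfrac18Q_{2k}
+C\sum_{l\ge k}\Big(\frac kl\Big)^3\big[(D_l+\alpha)F_l+\delta^2Q_l\big]
+Ck^{2+\frac1{25}}\,\alpha\,\frac{\mathcal N}{Z_1}.
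\end{equation}
Except when $d=3$ and $k=1$, the terms $T_k$ are estimated by Lemma
\ref{lem:tri}. We use there the bounds
\begin{gather*}
\|\nabla P_lu\|^2\le CD_l,\qquad \|\nabla P_lh\|^2\le\alpha,\qquad
\|P_ly\|_s^2\le F_l,\\
\|\nabla P_ly\|\,\|P_ly\|_s\le\|y\|\,\|P_ly\|_{s+1}\le\delta\sqrt{Q_l},
\end{gather*}
and then the Young and Cauchy-Schwarz inequalities, noting that $2(s+1)>3$.

When $d=3$ and $k=1$, we have
$|T_1(y)|\le C\|y\|_{L^3}\|\nabla y\|_{L^6}\|\Delta y\|\le C\delta Q_1$.
Integrating by parts, $|T_1(u)|$ is bounded by each of the integrals
\[
C\int\big(|\nabla u||\nabla y|^2+|y||\nabla u||\Delta y|\big)dx,\qquad
C\int\big(|\nabla u||\nabla y|^2+|y||\nabla^2u||\nabla y|\big)dx .
\]
With $X,Y$ referring to $u$, the first is at most $C(XY)^{1/4}F_1^{1/2}Q_1^{1/2}$
and the second is at most $CY^{1/2}F_1^{3/4}Q_1^{1/4}$. By the Young inequality
and \eqref{top}, $|T_1(u)|\le\frac1{100}Q_1+CD_1F_1$.

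The forcing term is present only for $d=2$. By the Bernstein inequality for
$k<1$, and by \eqref{prod2} for $k=1$,
\[
|\lb\tilde B(u,h),m_k(D)y\rb|
\le C\sqrt{Q_k}\;k^{s+\frac2q-1}\sqrt\alpha\,\big(\|u\|_{L^q}+\|u\|_{H^1}\big).
\]
Since $2(s+\frac2q-1)=2+\frac1{25}$ and $Q_k\le Q_{2k}$, the claim is proved.

\emph{Step 3. The weighted sum.}
For fixed $\kappa$ we introduce the finite sums
\[
\Psi=\sum_{k\ge\kappa}k^{-2}Z_kF_k,\qquad
\mathcal Q=\sum_{k\ge\kappa}k^{-2}Z_kQ_k,\qquad
\mathcal R=\sum_{k\ge\kappa}k^{-2}Z_kD_kF_k .
\]
Since $Z_k$ is non decreasing in $k$, we have
$\sum_{k\ge\kappa}k^{-2}Z_kQ_{2k}\le5\mathcal Q$ and
$\sum_{k\le l}k^{-2}Z_k(k/l)^3\le2l^{-2}Z_l$. So for $\delta$ small \eqref{dF}
gives
\begin{equation}\label{part1}
\sum_{k\ge\kappa}k^{-2}Z_kF_k'\le-\mathcal Q+C_1\mathcal R
+C_1\alpha(\Psi+\mathcal N),
\end{equation}
where $\delta$ and $C_1$ do not depend on $\lambda$ or $\kappa$.

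The term $C_1\mathcal R$ is compensated by the decrease of the weights. Put
$g_\kappa=F_\kappa$ and $g_j=F_j-F_{j/2}$ for $j>\kappa$. The function
$m_j-m_{j/2}$ lies between $0$ and $m_j$, and it vanishes for $|\xi|\le j/2$.
Thus $0\le g_j\le4j^{-2}Q_j$ for $j>\kappa$. Consequently
\begin{equation}\label{gj}
\sum_{j\ge\kappa}g_jZ_j\le4\mathcal Q+Z_\kappa F_\kappa,\qquad
\sum_{j\ge\kappa}g_j\mathcal D_j=\mathcal R .
\end{equation}
Summing by parts, and using \eqref{dPhi} and $Z_\kappa F_\kappa\le\kappa^2\Psi$,
\begin{equation}\label{part2}
\sum_{k\ge\kappa}k^{-2}F_k\,dZ_k=\sum_{j\ge\kappa}g_j\,d\Phi_j
\le\big[-\tfrac{c_0}2\lambda\mathcal R
+C_0\lambda\eps^2(4\mathcal Q+\kappa^2\Psi)\big]dt+dN,
\end{equation}
where $N$ is a local martingale.

We fix $\lambda\ge\lambda_0$ such that $\frac{c_0}2\lambda\ge C_1+1$. Then we
take $\eps_0$ so small that $8\lambda\eps_0^2\le c_1$; in particular
$8C_0\lambda\eps^2\le1$. Adding \eqref{part1} and \eqref{part2}, we obtain for
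$t<\tau$
\[
d\Psi+\tfrac12(\mathcal Q+\mathcal R)\,dt
\le\big[(\kappa^2+C_1\alpha)\Psi+C_1\alpha\mathcal N\big]dt+dN .
\]
We have $\Psi(0)=0$ if $d=2$. If $d=3$, then $\Psi(0)\le C\|x\|_{H^1}^2$, because
$Z_k(0)=1$ and $\sum_kk^{-2}m_k(\xi)\le C(1+|\xi|^2)$. We multiply by the
deterministic factor $\exp(-\kappa^2t-C_1\int_0^t\alpha)$, localise and use
\eqref{aN}. This yields
\begin{equation}\label{super}
\E\Big[\Psi(T\wedge\tau)+\int_0^{T\wedge\tau}(\mathcal Q+\mathcal R)\,dt\Big]
\le Ce^{\kappa^2T}\|x\|_{H^{d-2}}^2 .
\end{equation}

\emph{Step 4. Conclusion.}
Let $\kappa\to0$. By monotone convergence, \eqref{super} holds for the sums over
all of $\mathbb K$, without the factor $e^{\kappa^2T}$. Since
$\sum_kk^{-2}m_k(\xi)\ge c(1+|\xi|^2)^s$, we now have
$\Psi\ge c\|y\|_{H^s}^2$. Therefore
\[
\PP(\tau<\infty)\le C\|x\|_{H^{d-2}}^2 .
\]
Next, $F_1=\sum_{j\ge\kappa}g_j$. So \eqref{tele} and \eqref{gj} give, in the
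limit $\kappa\to0$, $Z_1F_1\le4\mathcal Q+C_0\lambda\mathcal R$. Also
$D_1F_1\le\mathcal R$. Hence, almost surely on $\{\tau=\infty\}$,
\[
\int_0^\infty(1+\|u\|_{H^1}^2)\,\|y\|_s^2\,dt<\infty .
\]
Equation \eqref{eqy} has the form $\partial_ty+Ay=\Pi\,\mathrm{div}\,\Sigma$. By
\eqref{prod1},
\[
\|\Sigma\|^2\le C(1+\|u\|_{H^1}^2)\|y\|_s^2+C\alpha(1+\|u\|^2),
\]
which is integrable on $(0,\infty)$. For $t\ge t_0$,
\begin{equation}\label{heat}
\|y(t)\|\le\|e^{-(t-t_0)A}y(t_0)\|+\Big(\int_{t_0}^\infty\|\Sigma\|^2dr\Big)^{1/2}.
\end{equation}
Letting $t\to\infty$ and then $t_0\to\infty$, we get $\|y(t)\|\to0$. The same
argument shows that $\|h(t)\|\to0$, for any $x\in H$, since
$\|h\otimes h\|^2\le C\|x\|^2\|\nabla h\|^2$ is integrable.
\end{proof}

\subsection{Arbitrary initial velocities}

\begin{proposition}\label{prop:sync}
Let $v$ be any Leray solution if $d=3$, or any solution with
$v(0)\in\mathcal S$ if $d=2$. Almost surely $\|v(t)-u(t)\|\to0$ and, if $d=3$,
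there is $T<\infty$ such that $v\in C([T,\infty);H^3)$.
\end{proposition}

\begin{proof}
Call $S$ the event in the statement. Choose $\delta_1>0$ so that the probability
in Proposition \ref{prop:stab} is at least $\frac34$ when
$\|x\|_{H^{d-2}}\le\delta_1$. For an admissible time $t$, let
\[
\mathcal B_t=\{\|v(t)\|_{H^{d-2}}\le\delta_1,\ \|u(t)\|_{H^{d-2}}\le\delta_1\}.
\]
We compare both $v$ and $u$ with the solution issued from rest at time $t$. The
increments of the noise after $t$ are independent of $\F_t$. So Proposition
\ref{prop:stab}, with (F2) and (F3), gives
\begin{equation}\label{half}
\PP(S\,|\,\F_t)\ge\tfrac12\,1_{\mathcal B_t}.
\end{equation}
Let $t_0$ be admissible. We apply \eqref{avg} to the ladders of $v(t_0+\cdot)$
and $u(t_0+\cdot)$ given by Lemma \ref{lem:A} or Lemma \ref{lem:C}. Since
$\lambda E_1\le Z_1-1$,
\[
\limsup_{T\to\infty}\frac1T\int_{t_0}^{t_0+T}\PP(\mathcal B_t^c\,|\,\F_{t_0})\,dt
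\le C\eps^2\delta_1^{-2}\le\tfrac12 ,
\]
provided $\eps_0$ is small enough. Averaging \eqref{half} in $t$, we find
$\PP(S\,|\,\F_{t_0})\ge\frac14$. As $t_0\to\infty$ along a sequence of admissible
times, the left hand side tends to $1_S$ by L\'evy's theorem. Thus $\PP(S)=1$.
\end{proof}

Let $v_*$ be a solution whose initial value has the law $\mu$ of Proposition
\ref{prop:ex}. It is a stationary Leray solution, and it can be defined on any
stochastic basis after adding an independent initial value. Proposition
\ref{prop:sync} applies to it, so
\begin{equation}\label{star}
\|v_*(t)-u(t)\|\to0\qquad\text{almost surely.}
\end{equation}
Hence the law of $u(t)$ converges to $\mu$, weakly for the norm topology of $H$.
It follows that $\mu$ is the only invariant measure on $\mathcal S$, and so it is
ergodic. By \eqref{rest} with $\lambda=c_1\eps^{-2}$ and the Fatou lemma,
\[
\int\exp\big(c_1\|x\|^2/\eps^2\big)\,\mu(dx)\le C .
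\]

\begin{theorem}\label{th:3d}
Let $d=3$ and assume {\bf (G1)}-{\bf (G2)}. For every Leray solution $v$ of
\eqref{sns}, almost surely there is $T<\infty$ such that
$v\in C([T,\infty);H^3)$, and
\[
\lim_{t\to\infty}\|v(t)-v_*(t)\|=0 .
\]
The law of $v(t)$ converges weakly to $\mu$ in $H$. Every stationary Leray
solution has the same law as $v_*$.
\end{theorem}

\begin{proof}
The first assertions follow from Proposition \ref{prop:sync} and \eqref{star}.
If $v$ is stationary, they imply that $v(0)$ has law $\mu$. In particular
$v(0)\in\mathcal S$. By (F3) and Lemma \ref{lem:B}, $v$ is the global regular
solution issued from $v(0)$.
\end{proof}

\begin{theorem}\label{th:2d}
Let $d=2$ and assume {\bf (G1)}-{\bf (G2)}. Then $\mu$ is the unique invariant
probability measure of \eqref{sns} on $H$. If $v$ is the solution issued from
$x\in H$, the probability that $\|v(t)-v_*(t)\|\to0$ is positive and at least
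$1-C\|x\|^2$. It equals one if $x$ is symmetric.
\end{theorem}

\begin{proof}
The lower bound $1-C\|x\|^2$ and the last assertion follow from Propositions
\ref{prop:stab} and \ref{prop:sync}, together with \eqref{star}.

Let $x\in H$ be arbitrary. The unforced solution $h$ issued from $x$ tends to
zero, so $\|h(T)\|<\delta_1$ for some $T$. The law of $z$ in
$C([0,T];H)\cap L^2(0,T;H^1)$ is a centred Gaussian measure, hence it charges
every neighbourhood of the origin. By (F1), $\PP(\mathcal B_T)>0$. Inequality
\eqref{half} does not use the symmetry of $v$. Therefore
$\|v(t)-u(t)\|\to0$ with positive probability.

Let $\mu'$ be an ergodic invariant measure on $H$, and let $\phi$ be a bounded
Lipschitz function on $H$. By the Birkhoff theorem, there is $x$ such that
$T^{-1}\int_0^T\phi(v)\,dt\to\int\phi\,d\mu'$ almost surely. With positive
probability the same averages have the same limit as those of $v_*$, which is
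$\int\phi\,d\mu$. Hence $\mu'=\mu$. Every invariant measure is a mixture of
ergodic ones, and the proof is complete.
\end{proof}

\begin{remark}
The stationary solution is a function of the past of the noise. Indeed, extend
$v_*$ and the increments of the noise to negative times by stationarity. By
\eqref{star}, $v_*(0)$ is the limit in probability, as $T\to\infty$, of the value
at time $0$ of the solution issued from rest at time $-T$.
\end{remark}

\section{Noise without symmetry for $d=3$}\label{sec:gen}
Without {\bf (G2)}, solutions might become singular and branch during a large
excursion. Nevertheless, neither this nor the initial velocity affects the long
time behaviour at any order in $\eps$.

\begin{theorem}\label{th:gen}
Let $d=3$ and assume only {\bf (G1)}. If $v$ and $\tilde v$ are Leray solutions on
the same stochastic basis and with the same noise, then
\[
\limsup_{T\to\infty}\frac1T\,
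\E\Big[\int_0^T\|\nabla(v-\tilde v)\|^2dt\,\Big|\,\F_0\Big]\le Ce^{-c/\eps^2}.
\]
\end{theorem}

\begin{proof}
Let $y=v-\tilde v$, $\lambda=c_1\eps^{-2}$ and
$U(t)=e^{\lambda\|v(t)\|^2}+e^{\lambda\|\tilde v(t)\|^2}$. Let $t$ be admissible
for both solutions. For a small absolute constant $\delta_2$, let $\mathcal G_t$
be the event on which $\|v(t)\|$, $\|\tilde v(t)\|$ and
$\sup_{r\le2}\|Gw(t+r)-Gw(t)\|_{H^3}$ are all at most $\delta_2$.

On $\mathcal G_t$, the pathwise energy inequality gives
$\int_t^{t+1}\|v\|_{H^1}^2dr\le C\delta_2^2$. So there is a time in $[t,t+1]$ from
which \eqref{EI} holds and at which $\|v\|_{H^1}\le C\delta_2$. By the local
theory for small data and (F3), $v$ is regular on $[t+1,t+2]$ with
$\|v\|_{H^1}\le C\delta_2$. The same holds for $\tilde v$. Since
$|\lb B(y,v),y\rb|\le C\|v\|_{L^3}\|\nabla y\|^2$, on $\mathcal G_t$ we get
\[
I_t:=\|y(t+2)\|^2-\|y(t+1)\|^2+\int_{t+1}^{t+2}\|\nabla y\|^2dr\le0 .
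\]
In general, \eqref{EI} and the Burkholder-Davis-Gundy inequality give
\[
\E[I_t^2\,|\,\F_t]\le C(1+\|v(t)\|^4+\|\tilde v(t)\|^4)\le CU(t).
\]
By the Gaussian tail bound for $Gw$,
\[
\PP(\mathcal G_t^c\,|\,\F_t)\le e^{-\lambda\delta_2^2}U(t)+Ce^{-c/\eps^2}
\le Ce^{-c/\eps^2}U(t).
\]
Hence $\E[I_t\,|\,\F_t]\le Ce^{-c/\eps^2}U(t)$, by the Cauchy-Schwarz inequality.
On the other hand,
\[
\int_0^TI_t\,dt\ge\int_2^{T+1}\|\nabla y\|^2dr-\int_1^2\|y\|^2dr .
\]
We take the conditional expectation given $\F_0$ and divide by $T$. The long time
average of $\E[U\,|\,\F_0]$ is at most $C$, by Lemma \ref{lem:A} and \eqref{avg}.
This gives the result.
\end{proof}

\section{Appendix}
\subsection{A trilinear estimate}
Let $s=\frac{49}{50}$ if $d=2$ and $s=1$ if $d=3$. We keep the notation $m_k$,
$Q_k$, $T_k$ introduced in and after \eqref{symbol}.

\begin{lemma}\label{lem:tri}
Let $a\in H^1$ and $y\in H^{s+1}$. If $k<1$, or if $d=2$ and $k=1$, then
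\[
|T_k(a)|\le C\sqrt{Q_{2k}}\ \sum_{l\ge k}\Big(\frac kl\Big)^{s+1}
\|\nabla P_la\|\,\|P_ly\|_s .
\]
\end{lemma}

\begin{proof}
Let $k<1$. We write $T_k(a)$ as an integral of
$\hat a(\xi-\eta)$, $\hat y(\eta)$ and $\overline{\hat y(\xi)}$ against a kernel.
Because $y$ is divergence free, the kernel coming from $B(y,a)$ is bounded by a
multiple of
\[
J(\xi,\eta)=\min(|\xi|,|\xi-\eta|)\,|\xi|^{2s}\,1_{\{|\xi|\le2k\}} .
\]
Because $a$ is divergence free,
$\lb B(a,y),m_k(D)y\rb=-\lb B(a,m_k(D)y),y\rb$. Averaging these two expressions,
the kernel coming from $B(a,y)$ is bounded by a multiple of
\[
\min(|\xi|,|\eta|)\,|m_k(\xi)-m_k(\eta)|\le C\big(J(\xi,\eta)+J(\eta,\xi)\big).
\]
The last inequality is clear if $|\xi-\eta|\ge\frac12\min(|\xi|,|\eta|)$, and
otherwise it follows from $|\nabla m_k(\xi)|\le C|\xi|^{2s-1}$. Since $|\hat a|$ is
even,
\[
|T_k(a)|\le C\iint J(\xi,\eta)\,|\hat a(\xi-\eta)|\,|\hat y(\eta)|\,|\hat y(\xi)|
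\,d\xi\,d\eta .
\]

In the rest of the proof $i,j\in2^{\mathbb Z}$. Let $a_j$, $f_j$, $b_j$ be the
$L^2$ norms of $|\xi|\hat a$, $|\xi|^s\hat y$, $|\xi|^{s+1}\hat y$ on the shell
$\{j/2<|\xi|\le j\}$. A tilde denotes the sum over the shells whose index differs
by a factor at most $16$. By the Young inequality, three shells contribute at most
the supremum of $J$, times the product of the three $L^2$ norms, times the
smallest index raised to the power $d/2$, up to a constant.

Let $\xi$ lie in the shell of index $i\le2k\le1$, so that $i^{d/2}\le i$. We
distinguish the cases $|\xi-\eta|\le i/8$, $|\eta|\le i/8$, and the remaining one,
in which $|\xi-\eta|$ and $|\eta|$ are comparable. They give, in this order,
\[
|T_k(a)|\le C\sum_{i\le2k}b_i\Big[\tilde f_i\sum_{j\le i}\frac ji\,a_j
+\tilde a_i\sum_{j\le i}\Big(\frac ji\Big)^{\frac d2-s}f_j
+\sum_{j\ge i/4}\Big(\frac ij\Big)^{s+1}a_j\tilde f_j\Big].
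\]
We have $\sum_{i\le2k}b_i^2\le Q_{2k}$ and $\frac d2-s>0$. By the Cauchy-Schwarz
inequality, the first two terms, and the part $j\le k$ of the third one, are at
most $C\sqrt{Q_{2k}}\,\|\nabla P_la\|\,\|P_ly\|_s$ with $l=\min(32k,1)$. The rest
of the third term is at most
$C\sqrt{Q_{2k}}\sum_{j>k}(k/j)^{s+1}a_j\tilde f_j$, and
$a_j\tilde f_j\le C\|\nabla P_la\|\,\|P_ly\|_s$ with $l=\min(16j,1)$. This proves
the lemma for $k<1$.

For $d=2$ the condition $i\le1$ was not used. The same computation, with no
restriction on $i$, gives $|T_1(a)|\le C\sqrt{Q_1}\,\|\nabla a\|\,\|y\|_s$.
\end{proof}

\subsection{Small unforced solutions in the plane}

\begin{lemma}\label{lem:h}
Let $d=2$, and let $h$ solve $\partial_th+Ah+B(h,h)=0$ with $h(0)=x$. If $\|x\|$
is small enough, there is a non increasing function $\alpha$ on $(0,\infty)$ such
that
\[
\|h(t)\|_{L^\infty}^2+\|\nabla h(t)\|^2\le\alpha(t),\qquad
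\int_0^\infty\alpha\,dt\le C\|x\|^2 .
\]
\end{lemma}

\begin{proof}
The enstrophy $\|\nabla h(t)\|^2$ is non increasing, and its integral is at most
$\frac12\|x\|^2$. Let $f(t)=\|h(t)\|_{L^\infty}$. By the small data theory, see
\cite{K,BCD}, $f(t)\le C\|x\|t^{-1/2}$. The function
$g(t)=\|e^{-tA}x\|_{L^\infty}$ is non increasing. It satisfies
$\|g\|_{L^2(0,\infty)}\le C\|x\|$, by the embedding
$L^2\subset\dot B^{-1}_{\infty,2}$. We use the bound
\[
\|e^{-tA}\Pi\,\mathrm{div}\,\Sigma\|_{L^\infty}
\le C\min\big(t^{-1}\|\Sigma\|,\ t^{-1/2}\|\Sigma\|_{L^\infty}\big)
\]
in the Duhamel formula, taking the first alternative on $(0,t/2)$ and the second
on $(t/2,t)$. This gives
\[
f\le g+C\|x\|\,\mathcal Kf,\qquad
\mathcal Kf(t)=\int_0^1(1-r)^{-1/2}f(rt)\,dr .
\]
The operator $\mathcal K$ is positive and preserves monotonicity. Its norm on
$L^2(0,\infty)$ is at most $\pi$, and it maps $t^{-1/2}$ to $\pi t^{-1/2}$. For
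small $x$ we can therefore iterate the inequality and obtain
$f\le\bar g:=\sum_{n\ge0}(C\|x\|\mathcal K)^ng$. The function $\bar g$ is non
increasing and $\|\bar g\|_{L^2(0,\infty)}\le C\|x\|$. We take
$\alpha=\bar g^2+\|\nabla h\|^2$.
\end{proof}

\end{document}
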